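# Formula with a controlled remainder for the ground state energy of anyons in a 2D parabolic well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a formula for the ground state energy of $N$ ideal anyons in a 2D parabolic well, for every $N$ and every anyonic factor $0\le\nu\le1$. In oscillator units,
$$E_N=N\sqrt{1+\nu_{\rm eff}(N-1)}+O\big(N(1+\nu N)^{1/10}\big),$$
where $\nu_{\rm eff}$ is fixed by the energy of the homogeneous anyon gas. The relative error is $O((1+\nu N)^{-2/5})$, uniformly in both parameters. The proof compares pieces of the trapped cloud with the homogeneous gas by conformal maps and uses no mean field assumption. At $\nu=1$ the formula is exact for all closed shells. We also determine the angular momentum of the ground state to within $N\ln N+O(N)$. It follows that the ground level has at least $(1-o(1))N/(4\ln N)$ crossings between bosons and fermions.

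## 1. Introduction

Identical particles in a plane may acquire any phase $e^{i\pi\nu}$ under exchange [1]. Such particles, called anyons, describe quasiparticles of fractional quantum Hall states.

In a parabolic well the whole spectrum is known for two anyons [1]. For more particles there are exact levels linear in $\nu$, beginning with those of Wu [2]. The lowest levels have been computed numerically for three and four anyons [3], and recently for up to twenty [4].

Abdullaev, Musakhanov and Nakamura [5] proposed, for all $N$ and $\nu$, the ground state energy
$$E_N\approx N\sqrt{1+\nu(N-1)}\tag{1}$$
in units of $\hbar\omega$, with the centre of mass included. They fitted a short distance cut-off to Wu's level and found agreement within 6% for up to thirty fermions. Their argument gives no error bound at intermediate $\nu$.

Growth as $N^{3/2}$ is predicted by perturbative and Thomas–Fermi arguments [6,7], and by a semiclassical analysis near bosons [8]. For an effective one-body functional, the local density approximation was proved in [9]. For the many-body problem itself, Lundholm and Seiringer [11], extending [10], determined the energy up to constant factors. Ataei, Fournais and Solovej [12] recently established the thermodynamic limit of the homogeneous gas. They showed that the Dirichlet and Neumann energies in a square differ by $O(N^{5/3})$, a relative error $N^{-1/3}$. The leading term in a well can be deduced from their theorem by dividing the well into boxes. We know of no earlier remainder estimate in the well for $0<\nu<1$.

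We prove that
$$E_N=N\sqrt{1+\nu_{\rm eff}(N-1)}\;\Big[1+O\big((1+\nu N)^{-2/5}\big)\Big],\qquad \nu_{\rm eff}=\frac{4c(\nu)}{9\pi},\tag{2}$$
where $c(\nu)$ is the constant of the homogeneous gas, defined in (5). Thus (1) becomes a theorem when $\nu$ is replaced by $\nu_{\rm eff}$, and no other coefficient is correct at large $N$. The remainder is uniform down to $\nu=0$. Although the cloud is inhomogeneous, the relative error is smaller than the one obtained in [12] for a flat box.

The exact curve $E_N(\nu)$ consists of many branches with different angular momenta $L$. The known inequality $E_N\ge N+|L+\nu N(N-1)/2|$ (see [6,10]) locates $L$ to within $O(N^{3/2})$ and forces of order $\sqrt N$ crossings. A semiclassical crossing density at fixed $\nu N$ is derived in [8]. We prove, for all $\nu$,
$$\big|L+\tfrac12\nu N(N-1)\big|\le N\ln N+CN,\tag{3}$$
which raises the proved number of crossings to order $N/\ln N$.

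Several tools come from earlier work. The gluing of anyon states is from [11]. The change of coordinates whose Jacobian vanishes on the boundary, together with its gauge correction, is from [12, Proposition 3.1]. Averaging over the position of a box is a standard device [13]. Conformal maps have been used to describe crystals of varying density [14], and the competition between boundary and strain energy is familiar for crystals on curved surfaces [15]. The proof of (3) develops the Bloch–Bohm argument for rings [16]. The new steps are the conformal localization, accurate to fourth order in the cell size, and the insertion of a vortex into a cloud that has no hole.

Section 2 introduces the Hamiltonian and the trial states. Section 3 derives (2) and compares it with the fermion energies. Section 4 treats the angular momentum and the crossings.

## 2. Hamiltonian and trial states of the system

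We use oscillator units and identify the plane with $\mathbb C$. The Hamiltonian acts on symmetric functions:
$$H=\frac12\sum_{j=1}^N\big(D_j^2+|x_j|^2\big),\qquad D_j=-i\nabla_j+\nu\sum_{k\ne j}\frac{(x_j-x_k)^\perp}{|x_j-x_k|^2}.\tag{4}$$
Locally $D_j=e^{-i\nu\Theta}(-i\nabla_j)e^{i\nu\Theta}$, with $\Theta=\sum_{j<k}\arg(x_j-x_k)$.

A *test function* is a smooth symmetric function whose compact support avoids the coincidences $x_j=x_k$. We take the Friedrichs extension, so $E_N$ is the infimum of $\langle H\rangle$ over normalized test functions. The form domain contains every symmetric $L^2$ function of finite energy, with derivatives taken away from the coincidences [10, Theorem 5].

A function *lives in* an open set $U$ if it is a limit, in form norm, of test functions with all particles in $U$. A *state* is a statistical mixture of normalized functions, possibly with different particle numbers. All constants $C$, and those implied by $O(\cdot)$, are universal.

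We define the density $\rho$, the current $\mathbf j$ and the kinetic tensor $\hat\tau$ by integrating
$$N|\Psi|^2,\qquad N\,{\rm Re}(\bar\Psi D_1\Psi),\qquad N\,{\rm Re}(\overline{D_1\Psi}\otimes D_1\Psi)$$
over $x_2,\dots,x_N$. For a mixture we average them. Put $\tau={\rm tr}\,\hat\tau$ and $K=\int\tau$. Then $\hat\tau\ge0$, $|\mathbf j|^2\le\rho\tau$ and $2\langle H\rangle=K+\int|x|^2\rho$.

Let $T_n$ be the infimum of $K$ for $n$ particles living in the unit square, and set
$$c=c(\nu)=\inf_{n\ge1}T_n/n^2.\tag{5}$$
By [12, Corollary 4.1], $c$ is also the limit of $T_n/n^2$, it is continuous, and $c(0)=0$, $c(1)=2\pi$.

We use two bounds of Lundholm and Seiringer, valid for all particle numbers and $0\le\nu\le1$ [11, Proposition 3.3 and Theorem 2.2]:
$$T_n\le C(n+\nu n^2),\qquad K\ge C^{-1}\nu\int\rho^2.\tag{6}$$
They imply $\nu/C\le c\le C\nu$.

**Gluing.** Take functions living in finitely many disjoint simply connected sets. For $x$ and $y$ in different sets, $\arg(x-y)$ has a single-valued branch. Multiply the product of the functions by $e^{-i\nu\arg(x-y)}$ for each such pair of particles, then symmetrize and normalize. This removes the vector potential between the sets, so the densities add [11, Lemma 3.1].

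**Uniform states.** Choose a normalized test function in the unit square with $K=c'n^2$, where $c'$ is as close to $c$ as we wish. Scale it to mean density $\rho_0$ and glue its copies on a large block of a square grid. Average over translations within one period and over rotations. In any prescribed bounded region we obtain
$$\rho=\rho_0,\qquad \hat\tau=\tfrac12c'\rho_0^2\,\mathbf 1.\tag{7}$$

**Change of coordinates.** Let $U$ be an open square or a simply connected annular sector. Let $f:\bar U\to\mathbb C$ be smooth and injective, with $\det Df=\chi^2$. Suppose that $\chi$ is smooth on $\bar U$, positive in $U$ and zero on $\partial U$. We claim that every mixture of test functions yields a state living in $U$ with
$$\tilde\rho=\chi^2\,\rho\circ f,\qquad \tilde K=\int_U\chi^2\,{\rm tr}\big[Df^{T}(\hat\tau\circ f)Df\big]-\int_U\chi\,\Delta\chi\;\rho\circ f.\tag{8}$$

It suffices to consider one test function $\Psi$. For $0\le n\le N$, fix positions $Y=(y_{n+1},\dots,y_N)$ outside $f(U)$. On $U^n$ define
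$$\Phi_{n,Y}=e^{i\nu\Xi}\,\Psi\big(f(x_1),\dots,f(x_n),Y\big)\prod_{j\le n}\chi(x_j),\tag{9}$$
$$\Xi=\sum_{j<k\le n}\arg\frac{f(x_j)-f(x_k)}{x_j-x_k}+\sum_{j\le n<k}\arg\big(f(x_j)-y_k\big).$$

The terms of the second sum are single-valued because $U$ is simply connected. For the first sum, the loops of two distinct points in $U$ are generated by a small circle of one point around the other. Since $f$ preserves orientation, numerator and denominator wind equally on this circle. Hence each term has a continuous branch. Its change under exchange of the two points is a constant multiple of $2\pi$. This change is also odd under exchange, so it vanishes.

Thus $\Phi_{n,Y}$ is single-valued and symmetric. The local expression for $D_j$ and the chain rule give
$$D_j\Phi_{n,Y}=e^{i\nu\Xi}\Big[\chi(x_j)\,Df(x_j)^TD_j\Psi-i\Psi\,\nabla\chi(x_j)\Big]\prod_{k\ne j}\chi(x_k).\tag{10}$$
The function $\Phi_{n,Y}$ vanishes near coincidences, has bounded gradient and is zero on the boundary. It therefore lives in $U$.

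Mix the normalized functions (9) with weights $\binom Nn\|\Phi_{n,Y}\|^2dY$. Changing variables shows that the total weight is one and gives $\tilde\rho$. Squaring (10) gives the first term of $\tilde K$, plus
$$\int_U\big(|\nabla\chi|^2\rho\circ f+\chi\nabla\chi\cdot\nabla(\rho\circ f)\big).$$
Integration by parts completes the proof of (8).

**Boundary map.** Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta(y)=y$ near zero, $\eta>0$ for $y>0$, and $\eta=1$ for $y\ge1$. Put $q=\int_0^1\eta^2<1$. For $0<t<\ell$ define
$$\sigma(y)=\eta\Big(\frac{\ell-|y|}{t}\Big),\qquad S(y_1,y_2)=\Big(\int_0^{y_1}\sigma^2,\ \int_0^{y_2}\sigma^2\Big).\tag{11}$$
The map $S$ sends $(-\ell,\ell)^2$ onto the concentric square of half side $\ell-(1-q)t$. It is the identity outside a frame of width $t$ and moves points by at most $2t$. With $\sigma_i=\sigma(y_i)$ we have
$$\|DS\|\le1,\qquad \det DS=\sigma_1^2\sigma_2^2,\qquad |\sigma'|\le C/t,\qquad |\sigma''|\le C\sigma/t^2.$$

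## 3. Variational bounds. Formula for the energy

Let $\nu>0$, and let $\mu$ exceed a sufficiently large universal constant. Put
$$h=\frac1\mu=\delta^5,\qquad m(x)=1-|x|^2,\qquad p=\frac1{4ch^2},\qquad N_\mu=\pi p=\frac{\pi\mu^2}{4c}.$$
If lengths are measured in units of $\sqrt\mu$, an $n$-particle function satisfies
$$2\langle H\rangle-\mu n=\mu\mathcal F,\qquad \mathcal F=h^2K-\int m\rho.\tag{12}$$
Replacing $K$ by $c\int\rho^2$ would give the density $2pm$ in the unit disc $\mathbb D$, and the value $\mathcal F=-p\int_{\mathbb D}m^2=-N_\mu/3$.

We justify this value with cells of size about $\delta m$. Cutting out the cells has relative cost $h/\delta$. A conformal map makes the density in a cell constant up to relative order $\delta^2$, and this deviation enters the energy squared. The choice $h=\delta^5$ makes both errors of order $\delta^4$.

### Lower bound

By (5) and scaling, $k$ particles living in a square $U$ have $K\ge ck^2/|U|$. Minimizing over $k$, we find for every state living in $U$ and every real $\Lambda$ that
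$$h^2\tilde K-\Lambda\int\tilde\rho\ \ge\ -p\Lambda^2|U|.\tag{13}$$

Let $Q=(-\delta,\delta)^2$. For $a\in\mathbb D$ and $\zeta\in Q$ define
$$F_a(\zeta)=a+m(a)z,\qquad z=\zeta+\tfrac12\bar a\zeta^2.$$
This map is holomorphic and injective in $\zeta$. Direct calculation gives
$$|F_a'|=m(a)\,g,\qquad m(F_a)=m(a)\,\beta,$$
$$g=|1+\bar a\zeta|,\qquad \beta=1-2\,{\rm Re}(\bar az)-m(a)|z|^2.$$
The terms linear in $\zeta$ cancel in the product
$$\beta g^2=1+O(\delta^2).\tag{14}$$

Choose the frame width
$$t=t(a)=\min\{\delta^5/m(a)^2,\ \delta^3/m(a)\}.$$
If $t\le\delta$, take the map (11) with $\ell=\delta+(1-q)t$. If $t>\delta$, take the map belonging to $t=\delta$ and dilate its domain by $t/\delta$. This also multiplies $\sigma$ by $\sqrt{\delta/t}$. In both cases $S$ maps a square $U$ of half side at most $\delta+2t$ onto $Q$, and
$$\|DS\|\le1,\qquad \sigma^4+|\sigma\sigma'|+|\sigma''|/\sigma\le Ct^{-2}.$$
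The two cases correspond to $m(a)\ge\delta^2$ and $m(a)<\delta^2$. Substitution in each of them gives
$$m(a)^2\Big(\frac{|U|}{|Q|}-1\Big)\le C\delta^4,\qquad \frac{h^2}{t^2m(a)^2}\min\Big\{1,\frac t\delta\Big\}=\delta^4.\tag{15}$$

Apply (8), with $f=F_a\circ S$, to an arbitrary normalized $n$-particle test function. Here $\chi=m(a)\,\sigma_1\sigma_2\,g\circ S$, and
$$\frac{\Delta\chi}{\chi}=\sum_{i=1}^2\Big(\frac{\sigma_i''}{\sigma_i}+4\sigma_i\sigma_i'\frac{\partial_ig}{g}+\sigma_i^4\frac{\partial_i^2g}{g}\Big).$$
This is $O(t^{-2})$ everywhere. Let $Q_t$ be the part of $Q$ within distance $t$ of its boundary. Where $\zeta=S(y)$ lies outside $Q_t$, the expression equals $\Delta g/g$. That is nonnegative, because $g$ is the modulus of a holomorphic function. Consequently
$$\tilde K\le\int_Q|F_a'|^4\,\tau(F_a)\,d^2\zeta+\frac C{t^2}\int_{Q_t}|F_a'|^2\rho(F_a)\,d^2\zeta,\qquad \int\tilde\rho=\int_Q|F_a'|^2\rho(F_a)\,d^2\zeta.$$

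Let $\omega(a)$ and $\lambda(a)$ be smooth functions of the form $1+O(\delta^2)$, to be fixed below. Use (13) with $\Lambda=\lambda m(a)^3$, and multiply by $\omega/(m(a)^4|Q|)$. Writing $[\,\cdot\,]_Q$ for the mean over $\zeta\in Q$ and using the first relation in (15), we get
$$\omega\big[h^2g^4\tau(F_a)-\lambda m(a)g^2\rho(F_a)\big]_Q\ \ge\ -p\,\omega\lambda^2m(a)^2-Cp\delta^4-\frac{Ch^2}{t^2m(a)^2}\big[\mathbf 1_{Q_t}\,\rho(F_a)\big]_Q.\tag{16}$$

For fixed small $\zeta$, the polynomial map $a\mapsto F_a(\zeta)$ is $C^1$-close to the identity and fixes the unit circle pointwise. It is therefore a diffeomorphism of $\bar{\mathbb D}$. Its inverse $a(x,\zeta)$ and the Jacobian $I=\det(\partial a/\partial x)$ are smooth for $x\in\bar{\mathbb D}$ and $\zeta$ in a fixed neighbourhood of zero. They do not depend on $\delta$.

Integrate (16) over $a\in\mathbb D$ and substitute $x=F_a(\zeta)$ at fixed $\zeta$. The ratios $m(a)/m(x)$ and $t(a)/t(x)$ lie between $1/4$ and $4$. Hence the second relation in (15) bounds the integral of the last term by $C\delta^4n$. We obtain
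$$\int_{\mathbb D}\big(h^2[u]_Q\,\tau-[v]_Q\,m\rho\big)\ \ge\ -p\int_{\mathbb D}\Big[\frac{v^2}{u}\Big]_Q m^2-C\delta^4(p+n),\tag{17}$$
where
$$u=\omega g^4I,\qquad v=\omega\lambda g^2I/\beta,\qquad v^2/u=\omega\lambda^2I/\beta^2$$
are evaluated at $a=a(x,\zeta)$.

Terms of odd degree in $\zeta$ average to zero over $Q$. Taylor's formula therefore gives, uniformly in $x$,
$$[g^4I]_Q=1+\delta^2A(x)+O(\delta^4),\qquad [g^2I/\beta]_Q=1+\delta^2B(x)+O(\delta^4),$$
with fixed smooth functions $A,B$ on $\bar{\mathbb D}$. We now choose
$$\omega(a)=1-\delta^2A(a),\qquad \omega(a)\lambda(a)=1-\delta^2B(a).$$
The same parity argument gives $[A(a)g^4I]_Q=A(x)+O(\delta^2)$, and similarly for $B$. Thus both $[u]_Q$ and $[v]_Q$ equal $1+O(\delta^4)$.

By (14), $v/u=\lambda/(\beta g^2)=1+O(\delta^2)$. It follows that
$$\Big[\frac{v^2}u\Big]_Q=\Big[2v-u+\frac{(v-u)^2}{u}\Big]_Q=1+O(\delta^4).$$
Inequality (17) now gives
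$$(1+C\delta^4)h^2K\ \ge\ \int_{\mathbb D}m\rho-\tfrac13N_\mu-C\delta^4(N_\mu+n).$$
Divide by $1+C\delta^4$, and use $\int m\rho\le\int_{\mathbb D}m\rho\le n$. By (12), for every $n$,
$$2E_n-\mu n\ \ge\ -\tfrac13\mu N_\mu-C\delta^4\mu(N_\mu+n).\tag{18}$$

### Upper bound in a sector

Let $M$ be an integer between $1/(2\delta)$ and $2/\delta$. Let $W$ be the sector $0<\arg x<2\pi/M$ of $\mathbb D$. In the coordinate $w=\ln x$ it is a half strip, which we cut into squares of side $2\pi/M$. Divide each square into four repeatedly, stopping when its side $s$ is at most $\delta$ times the minimum of $m$ on it.

Every initial square is divided at least once, and $|\nabla_wm|\le2$. Hence throughout each final square
$$\delta m/3\le s\le\delta m.$$
Keep the finitely many squares on which $|x|\ge\delta^2$ and $m\ge\delta^2$, and call them cells. The omitted region lies in $\{|x|\le2\delta^2\}\cup\{m\le2\delta^2\}$. It contributes $O(\delta^4/M)$ to $\int_Wm^2$.

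Consider a cell with centre $w_0$, and put $r_0=|e^{w_0}|$. The function $\phi=\ln(|x|\sqrt m)$ depends only on ${\rm Re}\,w$. It satisfies $|\phi'|\le C/m$ and $|\phi''|\le C/m^2$. Let $\phi_0,\phi_0'$ be its value and derivative at the centre, and define a holomorphic function $G$ by
$$G'(w)=\exp\big(\phi_0+\phi_0'(w-w_0)\big).$$
On the cell ${\rm Re}\,G'>0$, so $G$ is injective. Moreover $|G'(w)|=|x|\sqrt m\,(1+O(\delta^2))$.

Take the map (11), centred at $w_0$, with $\ell=s/2$ and $t=h/r_0$. Since $r_0m\ge\delta^2/C$, we have $t/s\le C\delta^2$. For $f(x)=G(S(\ln x))$, put $b=|G'(Sw)|/|x|$. Then
$$\chi=\sigma_1\sigma_2b,\qquad {\rm tr}(Df^TDf)\le2b^2,\qquad b^2=m\big(1+O(\delta^2)\big),\qquad |\nabla_w\ln b|\le C/m.$$

Apply (8) to the uniform state (7), with $\rho_0=2p$ and $c'\le(1+\delta^4)c$. The resulting state lives in the cell and has
$$\mathcal F\le p\int\sigma_1^2\sigma_2^2\big[(1+\delta^4)b^4-2mb^2\big]d^2x+2ph^2\int|\nabla\chi|^2d^2x.$$
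Because $b^4-2mb^2=(b^2-m)^2-m^2$, the bracket equals $-m^2(1+O(\delta^4))$.

The remaining errors are estimated with $mh\le3\delta^4s$. Replacing $\sigma_1^2\sigma_2^2$ by one costs at most
$$Cp\,m^2r_0^2\,st\le Cp\,\delta^4r_0s^2.$$
The Dirichlet integral is conformally invariant and can be computed in the variable $w$:
$$h^2\int|\nabla\chi|^2d^2x\le Ch^2\Big(\frac{ms}t+\frac{s^2}m\Big)\le C\delta^4r_0s^2.$$
Thus some component of the mixture, with a definite particle number, satisfies
$$\mathcal F\le-p\int_{\rm cell}m^2\,d^2x+Cp\,\delta^4r_0s^2.$$

Glue these components over all cells. We have $\sum r_0s^2\le C\int|e^w|\,d^2w\le C/M$, the integral being over the half strip. In the original units we obtain a function of some number $n$ of particles, living in a sector of radius $\sqrt\mu$ and opening $2\pi/M$, with
$$M\big(2\langle H\rangle-\mu n\big)\le-\tfrac13\mu N_\mu+C\delta^4\mu N_\mu.\tag{19}$$

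### Fixing the number of particles

Gluing $M$ rotated copies shows that $2E_{Mn}-\mu Mn$ is at most the right side of (19). Compare this with (18) for $Mn$ particles and the two parameters $\mu(1\pm\delta^2)$. Since $\mu N_\mu$ is proportional to $\mu^3$, subtraction gives
$$\pm\delta^2(Mn-N_\mu)\le C\delta^4(N_\mu+Mn).$$
Hence there is a universal $C_0$ such that
$$|Mn-N_\mu|\le C_0\delta^2N_\mu.\tag{20}$$

Now fix $N$, and choose $\mu=\sqrt{4cN/\pi}$, so that $N_\mu=N$. Suppose that this $\mu$ is large, and take $M=\lceil1/\delta\rceil$. Construct the sector functions for $\mu_\pm=\mu(1\pm C_0\delta^2)$, using the same $M$. By (20), their particle numbers satisfy
$$Mn_-\le N\le Mn_+,\qquad |Mn_\pm-N|\le C\delta^2N.$$
Add $(\mu_\pm-\mu)Mn_\pm$ to the corresponding inequalities (19). The terms of order $\delta^2$ cancel, leaving
$$M\big(2\langle H\rangle_\pm-\mu n_\pm\big)\le-\tfrac13\mu N+C\delta^4\mu N.$$

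Fill each of the $M$ sectors with one of these two functions. Use $n_+$ as often as possible without exceeding $N$ particles. The number of missing particles is then
$$k\le n_+-n_-\le C\delta^3N.$$
Put them in the square $(1+\delta,1+2\delta)\times(0,\delta)$, in the units of (12). This square lies outside all the sectors, and $-m\le C\delta$ on it. By (6) and $\nu h^2N=\pi\nu/(4c)\le C$, their contribution to $\mathcal F$ can be made at most
$$Ch^2\delta^{-2}(k+\nu k^2)+C\delta k\le C\delta k\le C\delta^4N.$$
Gluing all the pieces gives exactly $N$ particles, and therefore
$$2E_N-\mu N\le-\tfrac13\mu N+C\delta^4\mu N.\tag{21}$$

### Result

Inequalities (18) and (21) give $|E_N-\mu N/3|\le CN\mu^{1/5}$. Here $\mu N/3=\sqrt{\nu_{\rm eff}}\,N^{3/2}$ and $\mu^2\le C\nu N$.

If $\mu$ is below the universal threshold, or if $\nu=0$, then $\nu N\le C$. Placing all particles in the unit square and using (6) gives $0\le E_N\le CN$. In this case $\mu N/3\le CN$ as well. We have proved the following.

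**Theorem 1.** *There is a universal constant $C$ such that, for all $N\ge1$ and $0\le\nu\le1$,*
$$\big|E_N(\nu)-\sqrt{\nu_{\rm eff}}\,N^{3/2}\big|\le CN(1+\nu N)^{1/10},\qquad \nu_{\rm eff}=\frac{4c(\nu)}{9\pi}.\tag{22}$$

The expression $N\sqrt{1+\nu_{\rm eff}(N-1)}$ differs from $\sqrt{\nu_{\rm eff}}\,N^{3/2}$ by $O(N)$. It is also comparable with $N\sqrt{1+\nu N}$. This proves (2).

A uniform remainder in (22) cannot be of lower order than $N$, since $E_N(0)=N$. We do not know whether the factor $(1+\nu N)^{1/10}$ can be removed. We have not evaluated $C$, so for bounded $\nu N$ the theorem fixes only the order of the energy. No closed expression for $c(\nu)$ is known at $0<\nu<1$.

At $\nu=1$ we have $\nu_{\rm eff}=8/9$, and the main term of (2) becomes $\frac13N\sqrt{8N+1}$. For $k$ filled oscillator shells, $N=k(k+1)/2$ and
$$E_N=\sum_{i=1}^ki^2=\tfrac13N\sqrt{8N+1}.$$
The formula is thus exact for every closed shell. The ratio of (1) to the true fermion energy tends to $\sqrt{9/8}\approx1.061$, which explains the deviation of about 6% found in [5] at the larger $N$. Table 1 compares the two expressions. For a few small open shells, (1) is the closer one.

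**Table 1.** Ground state energy of $N$ fermions, in units of $\hbar\omega$.

| $N$ | Exact | Formula (1) | Main term of (2) |
|---|---|---|---|
| 2 | 3 | 2.83 | 2.75 |
| 3 | 5 | 5.20 | 5 |
| 4 | 8 | 8.00 | 7.66 |
| 6 | 14 | 14.70 | 14 |
| 10 | 30 | 31.62 | 30 |
| 20 | 85 | 89.44 | 84.59 |
| 28 | 140 | 148.16 | 140 |
| 30 | 156 | 164.32 | 155.24 |

## 4. Angular momentum. Crossings of the ground level

We return to oscillator units, take $N\ge2$ and write $E=E_N$. The diamagnetic inequality and (22) give $N\le E\le CN^{3/2}$. The Hamiltonian commutes with $-i\sum_jx_j^\perp\cdot\nabla_j$, whose eigenvalues $L$ are integers. By (4), a function with angular momentum $L$ has
$$J:=\int y^\perp\cdot\mathbf j\,d^2y=L+\tfrac12\nu N(N-1).$$
We bound $J$ using the fact that inserting a vortex cannot lower the ground state energy.

Fix a smooth function $\gamma$ on $[0,\infty)$ with $\gamma(s)=s^2$ near zero, $\gamma(s)=s$ for $s\ge1$, and $\gamma'>0$ for $s>0$. For a point $a$ and a radius $0<\xi\le1$, put
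$$f(x)=a+\xi\,\gamma\Big(\frac{|x-a|}{\xi}\Big)\frac{x-a}{|x-a|},\qquad \chi=\sqrt{\det Df}.$$
This is an orientation-preserving homeomorphism of the plane with $\|Df\|\le C$. It maps the disc $|x-a|<\xi$ onto itself and is the identity outside. Near $a$ we have $\chi=\sqrt2\,|x-a|/\xi$. Hence the functions $\chi_\pm=\chi\,e^{\pm i\arg(x-a)}$ are smooth, and in the disc
$$|\nabla\chi_\pm|\le C/\xi,\qquad \chi(x)^2\ge|f(x)-a|/(C\xi).$$

Given a normalized test function $\Psi$, use (9) on the whole plane, with $n=N$ and with $\chi_\pm$ in place of $\chi$. The new function is normalized, Lipschitz, compactly supported and zero near coincidences. Its energy is therefore at least $E$, and its derivatives are given by (10).

Outside the disc, the vortex only adds $\pm(x-a)^\perp/|x-a|^2$ to the vector potential. Inside, we substitute $y=f(x)$. The kinetic energy there is at most $C\int(\tau+\rho/(\xi|y-a|))\,d^2y$, and the potential satisfies $|x|^2-|y|^2\le|y|^2+2\xi^2$. We can extend the current term over the disc using $2|\mathbf j|\le\xi\tau+\rho/\xi$. Altogether,
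$$2E\le2\langle H\rangle\pm2\int\frac{(y-a)^\perp\cdot\mathbf j}{|y-a|^2}+\int_{|y-a|>\xi}\frac{\rho}{|y-a|^2}+C\int_{|y-a|<\xi}\frac{\xi}{|y-a|}\Big(\tau+|y|^2\rho+\frac\rho{\xi^2}\Big),\tag{23}$$
where $\langle H\rangle$ and the densities are those of $\Psi$.

Integrate (23) over $|a|<R$, where $R\ge1$, with the measure $d^2a/\pi$. Newton's theorem gives
$$\int_{|a|<R}\frac{(y-a)^\perp}{|y-a|^2}\frac{d^2a}\pi=y^\perp\min\Big\{1,\frac{R^2}{|y|^2}\Big\}.$$
Splitting the next integral at $|y-a|=R$ gives
$$\int_{|a|<R,\ |y-a|>\xi}\frac{d^2a}{\pi|y-a|^2}\le2\ln\frac R\xi+1.$$
Put $J_R=\int\min\{1,R^2/|y|^2\}\,y^\perp\cdot\mathbf j$. Using both signs in (23), we find
$$|J_R|\le R^2\big(\langle H\rangle-E\big)+N\ln\frac R\xi+C\big(N+\xi^2\langle H\rangle\big).\tag{24}$$

Both sides are continuous in the form norm, so (24) also holds for a ground state $\Psi$. There the first term vanishes. Choose $\xi^2=N/E$ and $R=4\sqrt E$. Then $R/\xi\le CN$, and
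$$|J_R|\le N\ln N+CN.$$

It remains to compare $J_R$ with $J$. Write $|X|^2=\sum_j|x_j|^2$. Let $\theta$ equal zero for $|X|\le R/2$, equal one for $|X|\ge R$, and be linear in $|X|$ in between. Testing the eigenvalue equation against $\theta^2\Psi$ gives
$$\sum_j\|D_j(\theta\Psi)\|^2+\int(|X|^2-2E)\,\theta^2|\Psi|^2=\int|\nabla\theta|^2|\Psi|^2\le\frac1{4E}.$$
On the support of $\theta$ we have $|X|^2-2E\ge|X|^2/2$. Therefore
$$\int_{|y|>R}|y|^2\rho\le\int_{|X|>R}|X|^2|\Psi|^2\le\frac1{2E}.$$
Since $K\le2E$, the Schwarz inequality yields $|J-J_R|\le1$. This proves (3).

To count crossings, let $I_L\subset[0,1]$ be the set of $\nu$ at which some ground state has angular momentum $L$. We show that these sets are closed by the compactness argument of [12, Lemma 2.3].

Take normalized functions $\Psi_k$ of bounded energy at parameters $\nu_k\to\nu$. They are locally bounded in $H^1$ away from the coincidences. Their moduli are precompact in $L^2$, by the diamagnetic inequality and the confining potential. A subsequence of $\Psi_k$ thus converges in $L^2$. By weak lower semicontinuity, the energy of the limit at $\nu$ is at most the lower limit of the energies.

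At fixed $\nu$ this proves that ground states exist, so the sets $I_L$ cover $[0,1]$. Furthermore, $E_N(\nu)$ is upper semicontinuous, being an infimum of continuous functions. A limit of ground states with angular momentum $L$ is therefore again such a ground state. Hence each $I_L$ is closed.

By (3), only finitely many $I_L$ are nonempty, and each has diameter at most
$$d_N=\frac{4(\ln N+C)}{N-1}.$$
A closed interval longer than $d_N$ is not contained in a single $I_L$. Being connected, it must contain a point belonging to two of them. Finally, $[0,1]$ contains at least $1/d_N-1$ disjoint intervals of this kind. We arrive at the second result.

**Theorem 2.** *There is a universal constant $C$ such that, for all $N\ge2$ and $0\le\nu\le1$, every ground state with angular momentum $L$ satisfies*
$$\big|L+\tfrac12\nu N(N-1)\big|\le N(\ln N+C).$$
*Every closed subinterval of $[0,1]$ longer than $4(\ln N+C)/(N-1)$ contains a value of $\nu$ at which ground states with two different angular momenta coexist. The number of such crossings is at least*
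$$\frac{N-1}{4(\ln N+C)}-1.$$

The angular momentum bound has the optimal order up to the logarithm. Indeed, take $N=2k^2$ fermions, fill the lowest $2k-1$ shells, and occupy the orbitals with angular momenta $1,3,\dots,2k-1$ in the next shell. This ground state has $J=k^2=N/2$. We make no optimality claim for the number of crossings.
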